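\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\C P^2}
\newcommand{\CPb}{\overline{\C P^2}}

\begin{document}

\begin{abstract}
A punctured lens space $L(p,q)_0$ embeds in $S^4$ exactly when $p$ is odd, and each one embeds smoothly in some connected sum of copies of $\CP$. We show that no single simply connected definite $4$-manifold contains all of them smoothly. For almost all $L(p,q)$ with $p$ even, such a manifold containing $L(p,q)_0$ must have $b_2>(\log p)^{1/2-\varepsilon}$. We also show that the punctured octahedral space embeds smoothly in no simply connected definite $4$-manifold.
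\end{abstract}

\title[Smooth Embeddings of Punctured Lens Spaces]{Smooth Embeddings of Punctured Lens Spaces in Definite $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In 1965, Zeeman \cite{Ze} and Epstein \cite{Ep} determined which lens spaces embed in $S^4$ once an open ball has been removed: the punctured lens space $L(p,q)_0$ embeds if and only if $p$ is odd. (Here $L(p,q)$ is $-p/q$ surgery on the unknot, with $p>q>0$.) Fintushel and Stern \cite{FS} later brought gauge theory to embedding problems of this kind. Edmonds and Livingston \cite{EL} studied embeddings of the even punctured lens spaces in larger simply connected $4$-manifolds, and in particular in $\#n\CP$. They showed that every lens space embeds smoothly in $\#n\CP$ for some $n$, and they obstructed certain embeddings for small $n$. We measure the size of the ambient manifold as follows. Throughout, $\F=\Z/2$.

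\begin{defn}
Let $Y$ be a closed oriented $3$-manifold, and let $Y_0$ be $Y$ minus an open ball. We write $\beta(Y)$ for the least value of $b_2(X)$ among closed, connected, oriented, smooth, definite $4$-manifolds $X$ with $H_1(X;\F)=0$ in which $Y_0$ embeds smoothly. We put $\beta(Y)=\infty$ if there is no such $X$.
\end{defn}

Thus $\beta(L(p,q))$ is finite for all lens spaces, and is zero for odd $p$. Is it bounded? In the locally flat category the answer is yes, since Edmonds \cite{Ed} embedded every homology lens space in $\#8\CP$. For smooth embeddings of \emph{closed} lens spaces, Aceto and Park \cite{AP} showed that no $\#n\CP$ suffices. Aceto, McCoy and Park \cite{AMP} extended this to separating embeddings in all definite manifolds; see also their survey \cite{AMPs}. These arguments use the two fillings into which a closed lens space cuts $X$. A punctured lens space does not separate, and the odd ones show that puncturing can remove the obstruction entirely. To our knowledge the punctured problem has remained open.

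To state our answer, write $p/q$ as an ordinary continued fraction
\[
\frac pq=[m_1,\dots,m_k]=m_1+\cfrac1{m_2+\cfrac1{\ddots+\cfrac1{m_k}}},\qquad m_j\ge1,\quad m_k\ge2 .
\]
Put $p_{-1}=0$, $p_0=1$ and $p_j=m_jp_{j-1}+p_{j-2}$, so that $p_k=p$. Call an index $i$ \emph{isolated} if $|m_i-m_j|\ge25$ for all $j\ne i$. We prove the following results.

\begin{thm}
\label{thm:bound}
Let $p$ be even and let $T\ge25$. Let $I$ be a set of isolated indices such that $T\le m_i\le 3T/2$ and $p_{i-1}$ is odd for every $i\in I$. Then $\beta(L(p,q))\ge|I|$.
\end{thm}

\begin{thm}
\label{thm:generic}
Let $\varepsilon>0$. Among the coprime pairs $0<q<p\le P$ with $p$ even, the proportion for which
\[
(\log p)^{1/2-\varepsilon}<\beta(L(p,q))<(\log p)^{1+\varepsilon}
\]
tends to $1$ as $P\to\infty$.
\end{thm}

\begin{thm}
\label{thm:two}
Let $H_1(Y;\Z)=\Z/2$. If $\beta(Y)<\infty$, then the two Heegaard Floer correction terms of $Y$ differ by exactly $1/2$.
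\end{thm}

\noindent In particular, every simply connected definite $4$-manifold contains all of the odd punctured lens spaces, but only a density zero set of the even ones. Since an embedding of $Y$ restricts to an embedding of $Y_0$, this strengthens the theorem of Aceto and Park. Theorem~\ref{thm:two} shows that $\beta$ can be infinite even for a spherical space form. In view of \cite{Ed}, all of these obstructions are particular to the smooth category.

The proof of Theorem~\ref{thm:bound} replaces the rational homology ball $L(p,q)_0\times[0,1]$ by a plumbing and applies Donaldson's theorem. Owens \cite{Ow} used such a replacement to obstruct embeddings of rational balls in $\CP$. The study of the resulting lattice embeddings goes back to Lisca \cite{Li}, and Donald \cite{Do} showed that the homology of the ambient manifold restricts them further. In our situation a lattice embedding of corank zero always exists. We show that it is ruled out by mod $2$ homology when $p$ is even, and that every embedding of small corank is ruled out for the same reason.

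In section~\ref{sec:lattices} we describe the plumbings and their lattices. In section~\ref{sec:known} we recall some known embeddings, which explain the hypotheses on $X$. Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf3} contain the proofs of the three theorems. Section~\ref{sec:remaining} lists what remains open.

\section{Description of the plumbings and their lattices}
\label{sec:lattices}

Let $W$ and $W'$ be the negative definite linear plumbings with boundaries $L(p,q)$ and $-L(p,q)=L(p,p-q)$. Let $\Lambda$ and $\Lambda'$ be their intersection lattices. We reverse the signs of all negative definite forms, so that our lattices are positive definite. By the usual conversion between the two kinds of continued fraction \cite{PP}, the weights of $W$ and $W'$ are
\[
(m_1+1,\,2^{[m_2-1]},\,m_3+2,\,2^{[m_4-1]},\dots)\quad\text{and}\quad(2^{[m_1-1]},\,m_2+2,\,2^{[m_3-1]},\dots).
\]
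Here $2^{[r]}$ is a string of $r$ twos, and the weight $m_k+2$ or (if $k=1$) $m_1+1$ is to be lowered by one.

We use the following familiar model. Put $N=m_1+\dots+m_k$, and give $\Z^N$ an orthonormal basis $s_{j,t}$ with $1\le j\le k$ and $1\le t\le m_j$. Define
\[
u_{j,t}=s_{j,t}-s_{j,t+1}\quad(1\le t<m_j),\qquad
v_j=s_{j-1,m_{j-1}}+\sum_{t=1}^{m_j}s_{j,t}-s_{j+1,1},
\]
omitting terms whose first index is $0$ or $k+1$. We call these $N$ vectors \emph{vertices}, and we let $C_j=\{u_{j,t}\}_t$. The $v_j$ with $j$ odd and the $C_j$ with $j$ even form the linear basis of $\Lambda$. The remaining vertices form the linear basis of $\Lambda'$. Distinct vertices have product $-1$ if they are adjacent in one of the two chains, and product $0$ otherwise. We write $\Gamma=\Lambda\oplus\Lambda'\subset\Z^N$ and $\Gamma^*=\Lambda^*\oplus\Lambda'^*\subset\R^N$.

The following property is read off from the formulas.

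\begin{itemize}
\item[($*$)] In each of the two chains, a basis vector $s$ occurs in at most two vertices, with coefficients $\pm1$, and these have opposite signs if there are two. Adjacent vertices share a basis vector, and $s_{1,1}$ occurs in exactly one vertex of each chain.
\end{itemize}

\begin{lem}
\label{lem:glue}
Suppose that $p$ is even and $p_{i-1}$ is odd. Then $p\,s_{i,1}=\lambda+\lambda'$ with $\lambda\in\Lambda\setminus2\Lambda$ and $\lambda'\in\Lambda'\setminus2\Lambda'$.
\end{lem}

\begin{proof}
In $\Z^N/\Gamma$ the vectors $s_{j,t}$ with fixed $j$ have a common image $g_j$. The remaining relations are $g_{j+1}=m_jg_j+g_{j-1}$, where $g_0=g_{k+1}=0$. Hence $g_j=p_{j-1}g_1$, and the quotient is cyclic of order $p$ with generator $g_1$. So $(p/2)g_i$ has order exactly two. Therefore $p\,s_{i,1}=\lambda+\lambda'$ lies in $\Gamma$ but not in $2\Gamma$.

By ($*$), the maps $\Lambda\otimes\F\to\F^N$ and $\Lambda'\otimes\F\to\F^N$ are injective. Since $\lambda+\lambda'\in2\Z^N$, it follows that $\lambda\in2\Lambda$ if and only if $\lambda'\in2\Lambda'$. So neither holds.
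\end{proof}

\begin{lem}
\label{lem:level}
For every $y\in\Gamma^*$ and every basis vector $s=s_{j,t}$, we have $|y\cdot s|\le|y|^2$.
\end{lem}

\begin{proof}
As $\Lambda\perp\Lambda'$, it is enough to treat $y\in\Lambda^*$ and $y\in\Lambda'^*$ separately, and the two cases are alike. We use the standard decomposition into level sets. Write $y=\sum y_vv$ in terms of the vertices of $\Lambda$, and add a dummy vertex with coefficient $0$. By ($*$), each $y\cdot s$ is a difference $y_a-y_b$.

For $\theta>0$ let $z_\theta$ be the sum of the vertices with $y_v>\theta$. For each $s$, the product $(y\cdot s)(z_\theta\cdot s)$ is nonnegative, and it is positive if $z_\theta\cdot s\neq0$. So if $z_\theta\ne0$, the integer $y\cdot z_\theta$ is at least $1$. Define $z_\theta^-$ in the same way from $-y$. Then
\[
|y|^2=\int_0^\infty y\cdot z_\theta\,d\theta+\int_0^\infty(-y)\cdot z_\theta^-\,d\theta\ \ge\ \max_v y_v+\max_v(-y_v)\ \ge\ |y_a-y_b| ,
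\]
where the maxima include the dummy vertex.
\end{proof}

\section{Known embeddings of punctured lens spaces}
\label{sec:known}

A neighborhood of $L(p,q)_0$ in an oriented $4$-manifold is a copy of $R=L(p,q)_0\times[0,1]$. This is a rational homology ball with boundary $L(p,q)\#-L(p,q)$, built from one handle in each of the indices $0$, $1$ and $2$.

The double of $R$ is a rational homology $4$-sphere, so some condition on $H_1(X)$ is needed in the definition of $\beta$. Definiteness is needed too. Attaching a $2$-handle that cancels the $1$-handle of $R$ gives a knot trace, whose double is an $S^2$-bundle over $S^2$ \cite{GS}. Blowing up, we see that $\CP\#2\CPb$ contains every punctured lens space.

For odd $p$, Zeeman's embedding comes from twist-spinning a $2$-bridge knot \cite{Ze}. For arbitrary $p$, the closed manifold $W\cup W'$ contains $L(p,q)$; compare \cite{EL}. It is simply connected and definite, so
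\begin{equation}
\label{eq:upper}
\beta(L(p,q))\le N=m_1+\dots+m_k .
\end{equation}

\section{Proof of Theorem~\ref{thm:bound}}
\label{sec:pf1}

Call an isometric embedding $\iota\colon\Gamma\to\Z^M$ \emph{glued} if $\iota(\lambda+\lambda')\in2\Z^M$ for some $\lambda\in\Lambda\setminus2\Lambda$ and $\lambda'\in\Lambda'\setminus2\Lambda'$. For even $p$ the model embedding is glued, by Lemma~\ref{lem:glue} with $i=1$.

\begin{lem}
\label{lem:top}
If $p$ is even and $n=\beta(L(p,q))$, then there is an isometric embedding $\iota\colon\Gamma\to\Z^{N+n}$ that is not glued.
\end{lem}

\begin{proof}
Let $X$ realize $n$, and orient it to be negative definite. Write $X=R\cup U$ and $\partial=\partial R=L(p,q)\#-L(p,q)$. Let $Z=(W\natural W')\cup U$. This is a closed, smooth, negative definite manifold with $b_2(Z)=N+n$. By Donaldson's theorem \cite{Don}, which needs no hypothesis on $\pi_1$, we have $H_2(Z)/\mathrm{Tors}\cong\Z^{N+n}$. Let $\iota$ be induced by the inclusion of $W\natural W'$.

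By excision $H_1(Z,W\natural W';\F)=H_1(X,R;\F)=0$, so $H_1(Z;\F)=0$. Consequently $H_2(Z;\F)=\Z^{N+n}\otimes\F$.

Since $p$ is even, $H_2(\partial;\F)$ has a basis $f,f'$, with one element carried by each summand. The inclusion in $W\natural W'$ sends $f$ into $\Lambda\otimes\F$ and $f'$ into $\Lambda'\otimes\F$. The inclusion in $R$ sends $f+f'$ to zero.

Suppose that $\iota$ is glued. Then $(\lambda+\lambda',0)$ lies in the kernel of
\[
H_2(W\natural W';\F)\oplus H_2(U;\F)\longrightarrow H_2(Z;\F).
\]
By Mayer--Vietoris it is the image of a class in $H_2(\partial;\F)$. As $\lambda$ and $\lambda'$ are both nonzero mod $2$, this class is $f+f'$. So $f+f'$ vanishes in $U$ as well as in $R$. The Mayer--Vietoris sequence of $X$ now gives $H_3(X;\F)\ne0$. This contradicts $H_1(X;\F)=0$, by Poincar\'e duality.
\end{proof}

Fix an isometric embedding $\iota\colon\Gamma\to\Z^M$, and let $m_j\ge5$. Then $C_j$ is a chain of at least four vectors of norm two. It is elementary that such a chain has the form
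\[
\iota(u_{j,t})=e_{j,t}-e_{j,t+1}
\]
for orthonormal vectors $e_{j,1},\dots,e_{j,m_j}\in\Z^M$. We call these coordinates the \emph{$j$-th block}, and we put $E_j=\sum_te_{j,t}$.

Let $v\notin C_j$ be a vertex. Its products with $C_j$ show that the component of $\iota(v)$ in the $j$-th block is
\begin{equation}
\label{eq:block}
a_j(v)+c_j(v)E_j,\qquad c_j(v)\in\Z .
\end{equation}
Here $a_j(v_{j-1})=-e_{j,1}$, $a_j(v_{j+1})=e_{j,m_j}$, and $a_j(v)=0$ for all other $v$. With $c=c_j(v)$, the norm of \eqref{eq:block} is
\begin{equation}
\label{eq:norm}
|a_j(v)|^2+c^2m_j+2c\,E_j\cdot a_j(v),\qquad\text{where }|E_j\cdot a_j(v)|\le1 .
\end{equation}
In particular $c_j(v)=0$ for the vertices of any other $C_l$, so different blocks are disjoint.

The next lemma says that if $\iota$ resembles the model at a single large vertex, then it is glued.

\begin{lem}
\label{lem:local}
Suppose that $p$ is even, $p_{i-1}$ is odd, $m_i\ge5$ and $c_i(v_i)=\pm1$. Then $\iota$ is glued.
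\end{lem}

\begin{proof}
The vertex $v_i$ and the set $C_i$ lie in different chains. After changing the sign of $\iota$ on the chain containing $v_i$, we may assume that $c_i(v_i)=1$. This does not affect whether $\iota$ is glued.

Extend $\iota$ to an isometric embedding $\R^N\to\R^M$. Let $x\in\R^N$ be such that $\iota(x)$ is the orthogonal projection of $e_{i,1}$ to the image. Then $|x|\le1$, and $y=x-s_{i,1}$ lies in $\Gamma^*$. Moreover $y$ is orthogonal to $C_i$ and to $v_i$.

Orthogonality to $C_i$ says that $\mu=y\cdot s_{i,t}$ does not depend on $t$. Orthogonality to $v_i$ then says that
\[
m_i\mu=y\cdot s_{i+1,1}-y\cdot s_{i-1,m_{i-1}} ,
\]
with missing terms omitted. By Lemma~\ref{lem:level} we get $|\mu|\le2|y|^2/m_i$, and hence
\[
1\ge|x|^2=1+2\mu+|y|^2\ge1+\Bigl(1-\frac4{m_i}\Bigr)|y|^2 .
\]
Therefore $y=0$ and $|x|=1$, which means that $e_{i,1}=\iota(s_{i,1})$. With $\lambda$ and $\lambda'$ as in Lemma~\ref{lem:glue}, we find $\iota(\lambda+\lambda')=p\,e_{i,1}\in2\Z^M$.
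\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\iota\colon\Gamma\to\Z^{N+n}$ be given by Lemma~\ref{lem:top}. We must show that $n\ge|I|$. We may assume that $I$ is nonempty and that $T=\min_{i\in I}m_i$.

Let $H=\{j:m_j\ge T\}$, and call the corresponding blocks \emph{heavy}. Let $\mathcal L$ be the set of vertices that remain after deleting $v_j$ and $C_j$ for all $j\in H$. For a vertex $v$, let $\bar v$ be $\iota(v)$ with its heavy coordinates deleted, and put $a(v)=\sum_{j\in H}a_j(v)$. Note that $a(v)\cdot a(w)=0$ for $v\neq w$.

We have $|\mathcal L|=N-\sum_{j\in H}m_j$, and the vectors $\bar v$ lie in a space of dimension $|\mathcal L|+n$. So it suffices to prove that the vectors $\bar w$ ($w\in\mathcal L$) and $\bar v_i$ ($i\in I$) are linearly independent.

\smallskip
\emph{Step 1: the heavy parts.} The value $T$ is attained at an isolated index. So $m_j\le T-25$ for $j\notin H$, and every $w\in\mathcal L$ has norm less than $T-2$. By \eqref{eq:norm}, the heavy part of $\iota(w)$ is just $a(w)$.

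Now let $i\in I$, so that $|v_i|^2\le3T/2+2<2(T-2)$. By \eqref{eq:norm}, the heavy part of $\iota(v_i)$ is $a(v_i)+F_i$, where either $F_i=0$ or $F_i=\pm E_{\tau(i)}$ for a single $\tau(i)\in H$. In the latter case \eqref{eq:norm} also gives $m_{\tau(i)}\le m_i+4$. Since $\iota$ is not glued, Lemma~\ref{lem:local} shows that $\tau(i)\neq i$. As $i$ is isolated, we conclude that $m_{\tau(i)}\le m_i-25$.

We have $|v_i|^2\ge m_i+|a(v_i)|^2$. Hence $|\bar v_i|^2\ge m_i$ if $F_i=0$, and $|\bar v_i|^2\ge m_i-m_{\tau(i)}-2$ otherwise. In both cases
\begin{equation}
\label{eq:diag}
|\bar v_i|^2\ge23 .
\end{equation}

The map $\tau$ is injective. Indeed, suppose that $\tau(i)=\tau(l)=j$ with $i\neq l$. The vectors $r_i=\iota(v_i)-F_i$ and $r_l=\iota(v_l)-F_l$ have norm at most $T/2+4$, and their products with $E_j$ are at most $1$ in absolute value. Therefore
\[
|v_i\cdot v_l|\ge m_j-2-(T/2+4)\ge T/2-6>1,
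\]
which is impossible. It follows that $F_i\cdot F_l=0$ for $i\neq l$, and that
\begin{equation}
\label{eq:sums}
\sum_w|F_i\cdot a(w)|\le2\ \text{ for each }i\in I,\qquad\sum_{i\in I}|F_i\cdot a(w)|\le2\ \text{ for each vertex }w.
\end{equation}

\smallskip
\emph{Step 2: the vectors $\bar v_i$.} For distinct $i,l\in I$ we have
\[
\bar v_i\cdot\bar v_l=v_i\cdot v_l-F_i\cdot a(v_l)-F_l\cdot a(v_i).
\]
A vertex has at most two neighbors, so \eqref{eq:sums} gives $\sum_{l\ne i}|\bar v_i\cdot\bar v_l|\le6$. Together with \eqref{eq:diag}, this yields
\begin{equation}
\label{eq:lower}
\Bigl|\sum_{i\in I}t_i\bar v_i\Bigr|^2\ge17\,|t|^2\qquad\text{for all }t\in\R^I.
\end{equation}

\smallskip
\emph{Step 3: the vectors $\bar w$.} For distinct $w,w'\in\mathcal L$ we have $\bar w\cdot\bar w'=w\cdot w'$. Hence, for real numbers $y_w$,
\begin{equation}
\label{eq:laplace}
\Bigl|\sum_{w\in\mathcal L}y_w\bar w\Bigr|^2=\sum_{w\in\mathcal L}\kappa_wy_w^2+\sum_{\{w,w'\}\subset\mathcal L\text{ adjacent}}(y_w-y_{w'})^2 ,
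\end{equation}
where $\kappa_w$ is $|\bar w|^2$ minus the number of neighbors of $w$ in $\mathcal L$.

In the full chains, norm minus valence is nonnegative at every vertex, and it is at least $m_l\ge1$ at $v_l$. Deleting a heavy block together with $C_j$ lowers both the norm and the valence of $v_{j\pm1}$ by one. Deleting $v_j$ lowers only the valences of its neighbors. So $\kappa_w\ge0$ always, and $\kappa_w\ge1$ if $w$ is one of the $v_l$ or is adjacent to some $v_j$ with $j\in H$. Call the vertices of these two kinds \emph{marked}.

Every component of $\mathcal L$ contains either some $v_l$ or a vertex of norm two and valence at most one. It therefore contains a vertex with $\kappa_w\ge1$, and so the form \eqref{eq:laplace} is positive definite.

\smallskip
\emph{Step 4: independence.} For $i\in I$ and $w\in\mathcal L$ put
\[
A_{iw}=\bar v_i\cdot\bar w=v_i\cdot w-F_i\cdot a(w).
\]
This vanishes unless $w$ is marked. By \eqref{eq:sums}, the absolute values in each row and in each column of $A$ sum to at most $4$. So $A$ has operator norm at most $4$.

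Suppose that $z=\sum t_i\bar v_i=\sum y_w\bar w$. Using \eqref{eq:laplace}, we obtain
\[
|z|^2=\sum_{i,w}t_iA_{iw}y_w\le4\,|t|\Bigl(\sum_{w\text{ marked}}y_w^2\Bigr)^{1/2}\le4\,|t|\,|z| .
\]
Thus $|z|^2\le16|t|^2$, and \eqref{eq:lower} forces $t=0$. Then all $y_w$ vanish, by Step 3.
\end{proof}

\begin{cor}
\label{cor:explicit}
Let $n\ge1$, $k=2n-1$ and $m_i=26(2k+i)$ for $1\le i\le k$, and let $p/q=[m_1,\dots,m_k]$. Then $\beta(L(p,q))\ge n$. In particular, no closed simply connected definite $4$-manifold smoothly contains all punctured lens spaces.
\end{cor}

Indeed, all the $m_i$ are even, so $p_j$ is even exactly when $j$ is odd. Thus $p$ is even, and Theorem~\ref{thm:bound} applies with $T=m_1$ and with $I$ the set of odd indices.

\section{Proof of Theorem~\ref{thm:generic}}
\label{sec:pf2}

We check the hypothesis of Theorem~\ref{thm:bound} for a random real number, and then pass to fractions.

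\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $x\in(0,1)$ be uniformly distributed. Let $m_1,m_2,\dots$ be the partial quotients of $1/x$, and define $p_j$ by the same recursion as before. We use three classical facts \cite{Kh}.
\begin{itemize}
\item Given $m_1,\dots,m_{j-1}$, the conditional probability that $m_j=m$ lies between $1/(3m^2)$ and $2/m^2$.
\item The set of $x$ with prescribed $m_1,\dots,m_k$ has measure at least $1/(2p_k^2)$.
\item We have $p_{j+2}\ge2p_j$, and $p_{j-1}$ and $p_j$ are coprime.
\end{itemize}

We may assume that $\varepsilon<1/2$. Put
\[
\delta=\varepsilon/3,\qquad K=\log P,\qquad\ell=\lfloor K^{1-\delta}\rfloor,\qquad T=K^{1/2+\delta}.
\]
We claim that for some constant $c>0$, each of the following holds with probability tending to $1$ as $P\to\infty$.
\begin{enumerate}
\item $p_\ell\le P/2$.
\item At least $2cK^{1/2-2\delta}$ indices $i\le\ell$ have $p_{i-1}$ odd and $T\le m_i\le3T/2$.
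\item At most $cK^{1/2-2\delta}$ pairs of distinct indices $i,j\le3K$ have $T\le m_i\le3T/2$ and $|m_i-m_j|<25$.
\item $\sum_{j\le3K}m_j\le K^{1+2\delta}$.
\end{enumerate}

For (1), note that $\log p_\ell\le\sum_{j\le\ell}\log(m_j+1)$. The right side has expectation $O(\ell)=o(K)$, so Markov's inequality applies.

For (2), one of the two indices $i\in\{2j-1,2j\}$ has $p_{i-1}$ odd, and the first such index is determined by $m_1,\dots,m_{2j-2}$. Given these quotients, its own quotient lies in $[T,3T/2]$ with probability at least $c'/T$, for an absolute constant $c'>0$. The count in (2) therefore stochastically dominates a binomial variable with parameters $\lfloor\ell/2\rfloor$ and $c'/T$. Its mean is of order $K^{1/2-2\delta}$, which tends to infinity, and Chebyshev's inequality applies.

For (3), we have $\Pr(m_i=a,\ m_j=b)\le4/(a^2b^2)$. So the expected number of pairs is $O(K^2T^{-3})=O(K^{1/2-3\delta})$, and Markov's inequality applies.

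For (4), the probability that some $m_j$ with $j\le3K$ exceeds $K^{1+\delta}$ is $O(K^{-\delta})$. The sum of the remaining terms has expectation $O(K\log K)$. This proves the claim.

Let $\mathcal E$ be the set of $x$ for which one of (1)--(4) fails, so that its measure $|\mathcal E|$ tends to $0$. Consider a fraction $p/q=[m_1,\dots,m_k]$ with $p$ even and $P/2<p\le P$, where $P$ is large. Then $k\le1+2\log_2P\le3K$. Let $J(p,q)$ be the set of $x$ whose quotients begin with $m_1,\dots,m_k$.

Suppose that $J(p,q)$ contains a point outside $\mathcal E$. By (1) we have $k>\ell$. By (2) and (3), Theorem~\ref{thm:bound} applies to a set $I$ with $|I|\ge cK^{1/2-2\delta}$. With (4) and \eqref{eq:upper}, this gives
\[
cK^{1/2-2\delta}\le\beta(L(p,q))\le K^{1+2\delta}.
\]
For large $P$ these imply the required inequalities.

So every exceptional fraction in this range has $J(p,q)\subset\mathcal E$. Each $J(p,q)$ has measure at least $1/(2P^2)$. Each $x$ lies in at most two of these sets, because $p_{j+2}\ge2p_j$. Hence there are at most $4|\mathcal E|P^2=o(P^2)$ exceptional fractions with $P/2<p\le P$. Summing over dyadic ranges, there are $o(P^2)$ of them with $p\le P$. The total number of coprime pairs $0<q<p\le P$ with $p$ even is asymptotic to $P^2/\pi^2$, and the theorem follows.
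\end{proof}

\section{Proof of Theorem~\ref{thm:two}}
\label{sec:pf3}

We use the correction terms $d(Y,\mathfrak s)$ of Ozsv\'ath and Szab\'o \cite{OS}. They are additive under connected sum and change sign with the orientation. If $U$ is a smooth negative definite $4$-manifold bounded by a rational homology sphere, then every spin$^c$ structure $\mathfrak t$ on $U$ satisfies
\begin{equation}
\label{eq:OS}
c_1(\mathfrak t)^2+b_2(U)\le4\,d(\partial U,\mathfrak t|_{\partial U})
\end{equation}
by \cite[Theorem 9.6]{OS}. Applying this to short characteristic covectors of a non-unimodular form is a method of Owens and Strle \cite{OwSt}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $Y_0$ embed in a negative definite $X$ with $H_1(X;\F)=0$ and $b_2(X)=n$. Write $X=R\cup U$ with $R=Y_0\times[0,1]$, so that $\partial U=Y\#-Y$.

We first show that $H^1(U;\F)=0$. Let $\alpha$ generate $H^1(Y;\F)$. It does not lift to $\Z/4$, so $\alpha^2\neq0$, and then $\alpha^3\ne0$ by duality. A class in $H^1(\partial U;\F)$ that extends over $U$ has zero cube. So it cannot be $(\alpha,0)$ or $(0,\alpha)$, and it therefore also extends over $R$. But
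\[
H^1(R;\F)\oplus H^1(U;\F)\longrightarrow H^1(\partial U;\F)
\]
is injective, since $H^1(X;\F)=0$. Hence $H^1(U;\F)=0$.

It follows that $H^3(U,\partial U)=H_1(U)$ and the torsion of $H^2(U)$ have odd order. Let $Q=H_2(U)/\mathrm{Tors}$. The exact sequence of $(U,\partial U)$ then identifies $Q^*/Q$ with $H^2(\partial U)=(\Z/2)^2$. By Donaldson's theorem applied to $X$, the lattice $Q$ is a sublattice of $\Z^n$, necessarily of index two. Thus
\[
Q\cong D_r\oplus\Z^{n-r},\qquad D_r=\{x\in\Z^r: x_1+\dots+x_r\text{ even}\},
\]
for some $r\ge1$. Here $r$ is even, because $D_r^*/D_r\cong\Z/4$ for odd $r$.

The characteristic covectors of $D_r$ are the elements of $2D_r^*$. So those of $Q$ fall into four classes modulo $2Q$, with least norms
\[
n-r,\qquad n-r+4,\qquad n,\qquad n .
\]
Every characteristic covector is the first Chern class, modulo torsion, of a spin$^c$ structure on $U$. Different classes restrict to different spin$^c$ structures on $\partial U$. By \eqref{eq:OS}, the four values of $4d$ on $Y\#-Y$ are, in some order, at least $r$, $r-4$, $0$ and $0$.

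On the other hand, these values are $4\Delta$, $-4\Delta$, $0$ and $0$, where $\Delta\ge0$ is the difference of the two correction terms of $Y$. Summing gives $2r-4\le0$. So $r=2$ and all four inequalities are equalities. Hence $4\Delta=2$.
\end{proof}

\begin{cor}
\label{cor:oct}
Let $Y$ be the octahedral space, that is, the quotient of $S^3$ by the binary octahedral group. Then $Y_0$ embeds smoothly in no closed simply connected definite $4$-manifold.
\end{cor}

Indeed, with one orientation $Y$ is $+2$ surgery on the right-handed trefoil. By \cite[Proposition 1.6]{NW}, the correction terms of $+2$ surgery on a knot are $1/4-2V_0$ and $-1/4-2V_1$. For the trefoil $V_0=1$ and $V_1=0$, so they differ by $3/2$. The same conclusion holds for $+2$ surgery on any knot with $V_0\neq V_1$. All of these manifolds embed locally flatly in $\#8\CP$, by \cite{Ed}.

\section{Remaining cases}
\label{sec:remaining}

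Theorem~\ref{thm:generic} leaves a gap between the exponents $1/2$ and $1$. The loss comes from the isolation hypothesis: in a typical expansion, values much smaller than $\sqrt{\log p}$ occur many times. Repeated values do allow more lattice embeddings. For instance, every amphichiral lens space embeds in a definite manifold with $b_1=0$ and $b_2=4$ \cite[Theorem 1.1]{AMPs}. Is $\beta(L(p,q))=(\log p)^{1+o(1)}$ for almost all even lens spaces?

Our bound is also weak when the continued fraction is short, and no better bound for $L(2r,1)$ can come from Lemma~\ref{lem:top} alone once $n\ge4$. Here $\Lambda$ is generated by one vector of norm $2r$, and $\Lambda'$ is a chain of vectors of norm two. Write $2r$ as a sum of squares of five integers, one of which is $1$. Placing the generator of $\Lambda$ in five new coordinates then gives an embedding of corank five that is not glued. We do not know whether $\beta(L(2r,1))$ is bounded.

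\end{document}
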